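\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}

\title{A Short Construction of the Universal Separable Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diversity measures the spread of every finite set of points, as a metric
does for pairs. Bryant, Nies and Tupper proved that, up to isomorphism,
exactly one complete separable diversity is both universal and
ultrahomogeneous. We give a short, self-contained proof of their theorem.
The space is the completion of an increasing union of finite diversities.
One gluing lemma for finite sets both builds this union and shows that its
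completion realizes every one-point extension of a finite subset exactly.
The proof needs no space of Kat\v{e}tov functions, no rational
approximation and no Fra\"{\i}ss\'e theory.
\end{abstract}

\noindent\textbf{Keywords:} Diversities, Urysohn space, amalgamation,
universality, ultrahomogeneity

\section{Introduction}

In a paper published in 1927, Urysohn~\cite{U} showed that there is, up to
isometry, just one complete separable metric space that is both
\emph{universal} and \emph{ultrahomogeneous}. Universality asks that the
space contain a copy of each separable metric space. Ultrahomogeneity asks
that each isometry between finite subsets be the restriction of an isometry
of the space onto itself.

This paper concerns the corresponding theorem for the \emph{diversities} of
Bryant and Tupper~\cite{BT12}. A diversity consists of a set $X$ and a
function $\delta$ from its finite subsets to $[0,\infty)$ such that
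\begin{quote}
(D1) $\delta(A)=0$ exactly when $|A|\le 1$;\\
(D2) $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever
$B\neq\emptyset$.
\end{quote}
Metric and topological terms refer to the \emph{induced metric}
$d(a,b)=\delta(\{a,b\})$, and \emph{Polish} means complete and separable.
An \emph{embedding} is an injective map that preserves $\delta$, and an
\emph{isomorphism} is a surjective embedding. A diversity is
\emph{universal} if all separable diversities embed in it, and
\emph{ultrahomogeneous} if all isomorphisms between its finite subsets
extend to automorphisms.

Bryant, Nies and Tupper~\cite{BNT17} proved that \emph{there is a universal
ultrahomogeneous Polish diversity $\UU$, unique up to isomorphism}. Our
goal is a short proof of this result, which appears below as
Theorem~\ref{thm:main}.

The difficulty is to find a Polish diversity in which every one-point
extension of a finite subset is realized. We first show that two finite
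diversities can be glued along their common part so that two chosen points,
which look nearly alike from that part, end up close together. With this
lemma we build finite diversities $X_1\subseteq X_2\subseteq\cdots$, each
containing a net for the one-point extensions, of bounded size, of its
predecessor. Their union has completion $\UU$. Given a new point $z$ over a
finite subset of $\UU$, we use the same lemma to glue $z$ to
$X_1,X_2,\ldots$ in turn. Its distance to $X_n$ tends to zero, and so $z$
is realized in $\UU$.

We know of three earlier proofs. The original one~\cite{BNT17} follows
Kat\v{e}tov. It puts a diversity on the set $E(X)$ of all one-point
extensions, develops a theory of supports, and proves that the finitely
supported extensions form a separable space. Two further lemmas carry an
approximate extension property to the completion, by a perturbation
argument, and then make it exact, using the diversity on $E(X)$. The second
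proof, by the same authors~\cite{BNT21}, rests on Ben Yaacov's
Fra\"{\i}ss\'e theory for metric structures~\cite{BY}. One verifies the
hypotheses of that theory, and then a bounded amalgamation property that
makes the approximate limit exact. The third, by Hallb\"ack~\cite{H}, takes
the Fra\"{\i}ss\'e limit of the finite rational diversities, approximates
real extensions by rational ones, and appeals to the two lemmas
of~\cite{BNT17} just mentioned. Here Lemmas~\ref{lem:glue}
and~\ref{lem:tower} and Theorem~\ref{thm:ext} take the place of all this
machinery, and only elementary facts about metric spaces are assumed.

Several ideas are borrowed. Defining a diversity by cheapest connected
covers goes back to~\cite{BT14}. Hallb\"ack uses such covers to form free
amalgams and to place nearly isomorphic tuples close
together~\cite[Sections 3 and 4]{H}. Our gluing is his free amalgam with
one extra edge, and it contains the bounded amalgamation property
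of~\cite{BNT21} as a special case. Keeping $z$ through a sequence of
amalgams is the device of~\cite[Section 3]{BNT21}, which descends from an
argument of Urysohn (see~\cite[Theorem 3.4]{M}). Our finite stages resemble
the compact stages in Gromov's treatment of the Urysohn space~\cite{G}, and
the closing back-and-forth argument is the classical one, used also
in~\cite{BNT17}. The savings come from two observations. The extra edge
lets one short argument supply every amalgam that is needed. Also, gluing
$z$ to whole stages $X_n$ handles the passage to the completion and the
passage to exactness in a single step.

The proof occupies Sections~\ref{s:prelim}--\ref{s:construction}.
Section~\ref{s:metric}, on which it does not depend, corrects two secondary
statements of~\cite{BNT17}.

\section{Background and Preliminaries}\label{s:prelim}

It is convenient to allow distinct points at distance zero. As
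in~\cite{BT26}, a \emph{semidiversity} is defined like a diversity, with
(D1) weakened to the requirement that $\delta(A)=0$ when $|A|\le1$. Given
this requirement, (D2) is equivalent to the two conditions
\[
\delta(A)\le\delta(C)\ \text{ if } A\subseteq C,
\qquad
\delta(A\cup C)\le\delta(A)+\delta(C)\ \text{ if } A\cap C\ne\emptyset,
\]
which we call \emph{monotonicity} and \emph{subadditivity}. Indeed, (D2)
with $|B|=1$ and $C=\emptyset$ gives the first, and with $B=A\cap C$ gives
the second. Conversely, they yield
$\delta(A\cup C)\le\delta(A\cup B\cup C)\le\delta(A\cup B)+\delta(B\cup C)$
for $B\ne\emptyset$. By monotonicity, a semidiversity is a diversity as
soon as distinct points have positive distance.

A \emph{connected cover} of $A$ is a list of finite sets $E_1,\ldots,E_m$
whose union contains $A$ and whose intersection graph is connected. (This
graph joins $i$ to $j$ when $E_i\cap E_j\neq\emptyset$.) Order the list so
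that each set after the first meets an earlier one. Monotonicity and
subadditivity then give, in any semidiversity,
\begin{equation}\label{eq:cover}
\delta(A)\le\delta(E_1)+\cdots+\delta(E_m).
\end{equation}
For example, $\{b_1,\ldots,b_k\}$ and the sets $\{a_i,b_i\}$ form a
connected cover of $\{a_1,\ldots,a_k\}$. By symmetry we obtain, with
repeated points allowed,
\begin{equation}\label{eq:lip}
\bigl|\delta(\{a_1,\ldots,a_k\})-\delta(\{b_1,\ldots,b_k\})\bigr|
\le\sum_{i=1}^k d(a_i,b_i).
\end{equation}

Inequality~\eqref{eq:lip} has three standard consequences
(compare~\cite{P}). First, points at distance zero can be substituted for
each other without changing $\delta$. Second, the metric completion of a
diversity $X$ is a diversity extending $X$. To see this, choose for each of
its points $a$ a sequence $p_n(a)\to a$ in $X$, and put
$\delta(A)=\lim_n\delta(p_n(A))$. By~\eqref{eq:lip} the limit exists and
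does not depend on the choices. It agrees with the completed metric on
pairs, and (D2) passes to the limit. Third, an embedding of a dense subset
of a diversity $X$ into a complete diversity extends to an embedding of
$X$, because its isometric extension preserves $\delta$ by~\eqref{eq:lip}.

\section{Amalgamation with a bridge}\label{s:glue}

Suppose that semidiversities $(X,\delta_X)$ and $(Y,\delta_Y)$ both contain
the finite set $F$. For $x\in X$ and $y\in Y$, we measure how different $x$
and $y$ look from $F$ by
\[
\Delta_F(x,y)=\max_{A\subseteq F}\,
\bigl|\delta_X(A\cup\{x\})-\delta_Y(A\cup\{y\})\bigr|.
\]
By~\eqref{eq:lip}, any common extension of $X$ and $Y$ has
$d(x,y)\ge\Delta_F(x,y)$. The next lemma says that this bound is attained
when $F=X\cap Y$.

\begin{lem}\label{lem:glue}
Let $(X,\delta_X)$ and $(Y,\delta_Y)$ be finite semidiversities that agree
on $F=X\cap Y$, and let $x\in X$ and $y\in Y$. There is a semidiversity on
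$X\cup Y$ that extends both and has $d(x,y)\le\Delta_F(x,y)$.
\end{lem}

\begin{proof}
Put $\eps=\Delta_F(x,y)$. We use three kinds of \emph{blocks}, each block
being labelled with its kind. An $X$-block is a set $B\subseteq X$ and
costs $\delta_X(B)$. A $Y$-block is a set $B\subseteq Y$ and costs
$\delta_Y(B)$. The \emph{bridge} is the set $\{x,y\}$ and costs $\eps$.

For $A\subseteq X\cup Y$, let $\delta(A)$ be the infimum of the total cost
of a connected cover of $A$ by blocks. One such cover is $X,\{x,y\},Y$.
Clearly $\delta$ is monotone and vanishes when $|A|\le1$. It is
subadditive, since connected covers of two intersecting sets together form
a connected cover of their union. So $\delta$ is a semidiversity. Covers by
one block give $d(x,y)\le\eps$, as well as $\delta\le\delta_X$ on $X$ and
$\delta\le\delta_Y$ on $Y$. By symmetry, it remains to show that a
connected cover of $A\subseteq X$ by blocks costs at least $\delta_X(A)$.

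If the bridge occurs, keep just one copy of it and add the $Y$-block
$\{y\}$, which is free. Then replace two intersecting $Y$-blocks by their
union, repeatedly, until the $Y$-blocks are pairwise disjoint. None of this
raises the cost. Finally, if the bridge occurs, merge it with the $Y$-block
$C$ containing $y$, and charge their combined cost $\delta_Y(C)+\eps$ to
the resulting set $C\cup\{x\}$.

We still have a connected cover of $A$, and each point outside $X$ now lies
in at most one of its sets. Intersecting every set with $X$ therefore
leaves the intersection graph unchanged, and gives a connected cover of $A$
inside $X$. The value of $\delta_X$ on each new set is at most the cost of
the old one. This is trivial for an $X$-block. For a $Y$-block $B$ we have
$\delta_X(B\cap F)=\delta_Y(B\cap F)\le\delta_Y(B)$. For the merged set,
since $y\in C$,
\[
\delta_X\bigl((C\cap F)\cup\{x\}\bigr)
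\le\delta_Y\bigl((C\cap F)\cup\{y\}\bigr)+\eps
\le\delta_Y(C)+\eps .
\]
By~\eqref{eq:cover}, applied in $X$, the total cost is at least
$\delta_X(A)$.
\end{proof}

\section{Construction of the Urysohn diversity}\label{s:construction}

From now on we write $\delta$ and $d$ without subscripts.

\begin{defn}
A \emph{one-point extension} of a finite diversity $F$ is a semidiversity
on $F\cup\{z\}$, where $z\notin F$, that extends $F$. If $F$ is a subset of
a diversity $V$, a point $u\in V$ \emph{realizes} this extension when
$\delta(A\cup\{u\})=\delta(A\cup\{z\})$ for all $A\subseteq F$. We say that
$V$ has the \emph{extension property} if all one-point extensions of its
finite subsets are realized in $V$.
\end{defn}

\begin{lem}\label{lem:tower}
There are finite diversities $\{o\}=X_1\subseteq X_2\subseteq\cdots$, each
extending the previous one, such that for every one-point extension
$X_n\cup\{z\}$ with $d(o,z)\le n$, some $x\in X_{n+1}$ has
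$\Delta_{X_n}(x,z)\le1/n$.
\end{lem}

\begin{proof}
Suppose that $X_n$ is given. Each extension in question is described by the
vector $\bigl(\delta(A\cup\{z\})\bigr)_{A\subseteq X_n}$, whose entries lie
in $[0,\delta(X_n)+n]$ by~\eqref{eq:cover}. A bounded subset of a
finite-dimensional space is totally bounded. So we can choose finitely many
of these extensions, with distinct new points $z_1,\ldots,z_m$, such that
each $z$ as in the statement has $\Delta_{X_n}(z_i,z)\le1/n$ for some $i$.

Starting from $X_n$, glue on the extensions $X_n\cup\{z_i\}$ one at a time,
using Lemma~\ref{lem:glue} with $x=y=o$. If $z_i$ lands at distance zero
from a point already present, discard it, since that point serves equally
well. The result is a finite diversity $X_{n+1}$ as required.
\end{proof}

Let $\UU$ be the completion of $\bigcup_nX_n$. The union is countable, so
$\UU$ is a Polish diversity.

\begin{thm}\label{thm:ext}
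$\UU$ has the extension property.
\end{thm}

\begin{proof}
Let $F\subseteq\UU$ be finite and let $F\cup\{z\}$ be a one-point
extension, named so that $z\notin\UU$. Consider the subdiversities $F_0=F$
and $F_n=F\cup X_n$, $n\ge1$, of $\UU$. We attach $z$ to each in turn.
Given the one-point extension $F_n\cup\{z\}$, choose $x_n\in X_{n+1}$ to
minimize
\[
\eps_n=\Delta_{F_n}(x_n,z).
\]
Lemma~\ref{lem:glue}, applied to $F_{n+1}$ and $F_n\cup\{z\}$, gives a
one-point extension $F_{n+1}\cup\{z\}$ that extends the previous one and
has $d(x_n,z)\le\eps_n$. In particular $d(o,z)$ is fixed after the first
step.

We claim that $\eps_n\to0$. Put $r_n=\sum_{a\in F}d(a,X_n)$. Then
$r_n\to0$, because $F$ is finite and the sets $X_n$ increase to a dense
set. For $n\ge\max\{1,d(o,z)\}$, Lemma~\ref{lem:tower} provides
$x\in X_{n+1}$ with $\Delta_{X_n}(x,z)\le1/n$. Given $A\subseteq F_n$,
replace each point of $A\setminus X_n$ by a nearest point of $X_n$.
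By~\eqref{eq:lip}, this changes each of $\delta(A\cup\{x\})$ and
$\delta(A\cup\{z\})$ by at most $r_n$. Hence
\begin{equation}\label{eq:error}
\eps_n\le\Delta_{F_n}(x,z)\le 1/n+2r_n,
\end{equation}
which proves the claim.

The triangle inequality through $z$ gives $d(x_m,x_n)\le\eps_m+\eps_n$, so
the points $x_n$ converge to some $u\in\UU$. For $A\subseteq F$, we
conclude from~\eqref{eq:lip} and $\eps_n\to0$ that
\[
\delta(A\cup\{u\})=\lim_n\delta(A\cup\{x_n\})=\delta(A\cup\{z\}).\qedhere
\]
\end{proof}

What remains is the usual back-and-forth argument.

\begin{lem}\label{lem:bf}
Let $V$ and $W$ be Polish diversities with the extension property. Then $W$
is universal, and every isomorphism from a finite, possibly empty, subset
of $V$ onto a subset of $W$ extends to an isomorphism from $V$ onto $W$.
\end{lem}

\begin{proof}
Let $G$ be a finite subset of a diversity $X$, let $\phi\colon G\to W$ be
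an embedding, and let $x\in X\setminus G$. Through $\phi$ we may regard
$G\cup\{x\}$ as a one-point extension of $\phi(G)$. If $u\in W$ realizes
it, then setting $\phi(x)=u$ preserves $\delta$. It also preserves
injectivity, as $d(\phi(a),u)=d(a,x)>0$ for $a\in G$. Thus an embedding of
a finite set into $W$, or likewise into $V$, extends to any further point.

If $X$ is separable, start from the empty map and apply this step along a
countable dense subset of $X$. The resulting embedding extends to all of
$X$, since $W$ is complete. So $W$ is universal.

Now take dense sequences $(v_n)$ in $V$ and $(w_n)$ in $W$, and start from
the given finite isomorphism. At stage $n$, extend the map so that its
domain contains $v_n$, and then extend its inverse so that the range
contains $w_n$. The union of these maps is an isomorphism between dense
subsets, and it extends to an embedding of $V$ into $W$. The image is
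complete and dense, and hence equals $W$.
\end{proof}

\begin{thm}\label{thm:main}
$\UU$ is a universal ultrahomogeneous Polish diversity. Every universal
ultrahomogeneous Polish diversity has the extension property and is
isomorphic to $\UU$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:ext} and
Lemma~\ref{lem:bf} with $V=W=\UU$.

Let $V$ be universal, ultrahomogeneous and Polish, and let $F\cup\{z\}$ be
a one-point extension of a finite set $F\subseteq V$. If $d(a,z)=0$ for
some $a\in F$, then $a$ realizes it. Otherwise $F\cup\{z\}$ is a diversity,
so there is an embedding $\psi\colon F\cup\{z\}\to V$. Choose an
automorphism $\alpha$ of $V$ that agrees with $\psi$ on $F$. Then
$\alpha^{-1}\psi$ is an embedding that fixes $F$ pointwise, so
$\alpha^{-1}\psi(z)$ realizes the extension. Thus $V$ has the extension
property, and Lemma~\ref{lem:bf} extends the empty map to an isomorphism
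from $V$ onto $\UU$.
\end{proof}

\section{Comparison of $\UU$ with the Urysohn metric space}\label{s:metric}

The Urysohn metric space realizes every one-point metric extension of a
finite subset, and isometries between its compact subsets extend to the
whole space; see~\cite{M}. Sections 6 and 7 of the arXiv text
of~\cite{BNT17} state that $\UU$ induces the Urysohn metric and is likewise
homogeneous for compact subsets. Both statements need correcting, although
neither is used in the proof of the main theorem there. The second example
below also shows that the finiteness of $F$, used in~\eqref{eq:error},
cannot be relaxed to compactness.

\begin{prop}\label{prop:differences}
1.\ The metric space induced by $\UU$ is not the Urysohn metric space.\\
2.\ There are two isomorphic compact subsets of $\UU$ such that no
automorphism of $\UU$ carries one onto the other.
\end{prop}

\begin{proof}
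1. By universality, $\UU$ contains points $a,b,c$ at mutual distance $1$
with $\delta(\{a,b,c\})=2$. The Urysohn metric space would contain a point
$u$ at distance $1/2$ from all three. The connected cover
$\{a,u\},\{b,u\},\{c,u\}$ would then give $\delta(\{a,b,c\})\le3/2$.

2. Let $K=\{0,1,\frac12,\frac13,\ldots\}$, and put
$w(A)=\min\{1,\sum_{a\in A}a\}$ for finite $A\subseteq K$. For each
$S\subseteq K$, define a diversity on $K\cup\{z_S\}$ by
\[
\delta(A)=w(A)\quad(|A|\ge2),\qquad
\delta(A\cup\{z_S\})=1+w(A\cap S)\quad(A\ne\emptyset).
\]
Monotonicity is clear. Subadditivity need only be checked for two sets with
at least two points each. If both contain $z_S$, it holds because all three
values lie in $[1,2]$. Otherwise it follows from the monotonicity of $w$
and $w(A\cup B)\le w(A)+w(B)$. Since $d(0,a)=a$, the diversity $K$ is
compact, $0$ is its only limit point, and its only automorphism is the
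identity.

Identify $K$ with a subset of $\UU$, and suppose that the assertion is
false. Then every embedding of $K$ into $\UU$ extends to an automorphism.
As in the proof of Theorem~\ref{thm:main}, for each $S$ there is
$u_S\in\UU$ with $\delta(A\cup\{u_S\})=\delta(A\cup\{z_S\})$ for all finite
$A\subseteq K$. The harmonic series diverges, so $K$ has disjoint finite
subsets $K_1,K_2,\ldots$ with $w(K_i)=1$. If $S$ and $T$ are different
unions of these sets, then $\delta(K_i\cup\{u_S\})$ and
$\delta(K_i\cup\{u_T\})$ differ by $1$ for some $i$, and so
$d(u_S,u_T)\ge1$ by~\eqref{eq:lip}. There are uncountably many such unions,
which contradicts separability.
\end{proof}

\section{Questions}

Proposition~\ref{prop:differences} suggests two problems. One is to
characterize the metric space induced by $\UU$ in purely metric terms. The
other is to determine the compact sets $K\subseteq\UU$ for which every
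embedding of $K$ into $\UU$ extends to an automorphism. The argument above
shows that the one-point extensions of such a set must form a separable
space under the supremum distance. Is this condition also sufficient?

\end{document}
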